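\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\usepackage{mathtools}
\newcommand{\gev}{\,\mathrm{GeV}}

\title{No dilution of singlet dark matter by a supercooled electroweak phase transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
We revisit the dilution of dark matter (DM) by a first-order electroweak phase transition in the $Z_2$ singlet extension of the standard model (xSM). The existing argument against dilution rests on a numerical lower bound on the nucleation temperature, and it was later suggested that extreme supercooling evades it. Using the one-loop potential and homogeneous bubble nucleation, we derive an analytical lower bound on the \emph{reheating} temperature that holds for any amount of supercooling. Combined with an exact inequality for the Boltzmann equation, it shows that entropy injection changes the singlet relic density by less than $2\%$ for all $\lambda_{HS}\le10$, $\lambda_S\le1$ and $m_S\ge10\gev$. For two-step transitions the change is below $0.05\%$. We also show that the dilution factor used in earlier scans is always an overestimate. For a decoupled relic and a transition above $50\gev$, the maximal dilution in the xSM drops from about $3$ to less than $1.45$. A similar bound is given for the singlet extension of the two-Higgs-doublet model.
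}

\begin{document}
\maketitle

\section{Introduction}
\label{sec:intro}

In the standard model (SM) the electroweak symmetry breaks in a crossover~\cite{Kajantie}. One extra scalar can turn it into a first-order phase transition (FOPT), as electroweak baryogenesis requires~\cite{Morrissey}. Such a transition also produces entropy, which dilutes any dark matter (DM) that has already decoupled~\cite{Megevand,Wainwright}.

Xiao, Yang and Zhang~\cite{XYZ1} studied this effect in singlet extension models. In the $Z_2$ singlet extension of the SM (xSM) their scan gave dilution factors up to $2.8$, and they estimated the maximum to be about $3$. They concluded that the singlet itself is not diluted, because its freeze-out temperature is below $30\gev$ whereas the nucleation temperatures in the scan were above $50\gev$. Roy~\cite{Roy} applied the same method to an extended type-II seesaw model.

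The conclusion for the xSM was reopened in Ref.~\cite{XYZ2}. There the percolation temperature was tuned down to about $1\gev$, and it was pointed out that a dilution factor above $5$ would rescue parameter space excluded by direct detection. The calculation of that factor was left open.

There are reasons to doubt such a rescue. Numerical studies find that transitions often fail to complete when a barrier persists at zero temperature~\cite{Kurup,Ellis}. Those that do complete reheat the plasma to a scale set by the vacuum energy~\cite{Ellis,Athron}, which is $41$--$47\gev$ at the benchmark point of Ref.~\cite{XYZ2}. Reheating can regenerate the DM, as is known from scale-invariant models~\cite{Hambye,Chaudhuri}. These observations do not settle the question, however, because in the xSM the vacuum energy can be tuned to zero at fixed singlet mass. To our knowledge, no bound covering the whole parameter space has been derived.

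In this work we derive one. Let $r=2m_S^2/(\lambda_{HS}v^2)$, so that two-step transitions have $r<1$. Let $T_*$ be the temperature of the symmetric phase when it is converted, and $T_r$ the temperature after reheating. Under the assumptions of Sec.~\ref{sec:potential} we show that
\begin{equation}\label{eq:main1}
T_r\ge 25\gev\times r^{2/3}\quad(r\le4),\qquad\quad T_*\ge120\gev\quad(r\ge4).
\end{equation}
The first bound holds however small $T_*$ is. The factor $d_{\rm eff}$ by which entropy injection reduces the present singlet density then obeys
\begin{equation}\label{eq:main2}
d_{\rm eff}<1.0005\quad(r\le4),\qquad\quad d_{\rm eff}<1.02\quad(r\ge4).
\end{equation}
We use neither a scan nor a high-temperature expansion, and we place no upper limit on $m_S$.

Sec.~\ref{sec:mechanism} contains three general inequalities, for the bounce action, the entropy production and the relic density. We apply them to the xSM in Sec.~\ref{sec:xsm}, treat the singlet extension of the two-Higgs-doublet model (2HDM+S) in Sec.~\ref{sec:2hdm}, and conclude in Sec.~\ref{sec:concl}.

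\section{Bounds on dilution by a first-order phase transition}
\label{sec:mechanism}

\subsection{Bubble nucleation}

Let $F(\phi;T)$ be the free energy density, $F_+$ its value in the symmetric phase, and $U=F-F_+$. The nucleation rate per unit volume is $\Gamma=M^4e^{-S}$, where $M$ is a mass scale of the theory. The exponent is the smaller of $S_3/T$ and $S_4$, with $S_D$ the action of the $O(D)$ symmetric bounce~\cite{Coleman,Linde},
\begin{equation}
\phi''+\frac{D-1}{\xi}\phi'=\nabla U,\qquad \phi'(0)=0,\qquad \phi(\infty)=\phi_+ .
\end{equation}
Brown~\cite{Brown} proved that the thin-wall formula is a lower bound on $S_4$. We need this for several fields and also for $D=3$, so we include a short derivation.

The quantity $E=\frac12|\phi'|^2-U$ obeys $E'=-(D-1)|\phi'|^2/\xi$ and vanishes at infinity. Hence $E\ge0$ and $U(\phi(0))<0$. If $U(\phi(0))\ge-\epsilon$, then
\begin{equation}
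\int_0^\infty\frac{|\phi'|^2}{\xi}\,{\rm d}\xi\le\frac{\epsilon}{D-1},\qquad
\int_0^\infty|\phi'|^2\,{\rm d}\xi\ge\sigma\equiv\int\sqrt{2\max(U,0)}\,|{\rm d}\phi| ,
\end{equation}
where the last integral runs along the path of the bounce. Stationarity under a rescaling of $\xi$ gives $S_D=(\Omega_D/D)\int\xi^{D-1}|\phi'|^2{\rm d}\xi$, with $\Omega_3=4\pi$ and $\Omega_4=2\pi^2$. H\"older's inequality,
\begin{equation}
\Big(\int|\phi'|^2{\rm d}\xi\Big)^D\le\int\xi^{D-1}|\phi'|^2{\rm d}\xi\;\Big(\int\frac{|\phi'|^2}{\xi}{\rm d}\xi\Big)^{D-1},
\end{equation}
then yields, for walls of any thickness,
\begin{equation}\label{eq:bounce}
S_3\ge\frac{16\pi\sigma^3}{3\epsilon^2},\qquad S_4\ge\frac{27\pi^2\sigma^4}{2\epsilon^3}.
\end{equation}

\subsection{Entropy injection}

We label the symmetric and broken phases by $+$ and $-$, and denote the critical temperature by $T_c$. The conversion temperature $T_*$ may be the nucleation temperature or a much lower percolation temperature. As in Refs.~\cite{Wainwright,XYZ1}, reheating conserves the energy density $\rho_+(T_*)$.

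Let $p(T)=-\min_\phi F$ be the equilibrium pressure. The equilibrium entropy density at energy density $\rho$ is the Legendre transform $s(\rho)=\min_T[\rho+p(T)]/T$. The yield $Y=n/s$ of a decoupled relic is therefore divided by
\begin{equation}\label{eq:Delta}
\Delta=\min_{T}\frac{\rho_+(T_*)+p(T)}{T\,s_+(T_*)} .
\end{equation}
The minimum lies at $T=T_r$, whether or not the plasma reheats to phase coexistence.

Refs.~\cite{XYZ1,Roy} use instead the expansion factor of Ref.~\cite{Wainwright},
\begin{equation}
d=\frac{s_+(T_c)-f\,\delta s}{s_-(T_c)}\,\frac{s_+(T_c)}{s_+(T_*)},\qquad
f=\frac{\rho_+(T_c)-\rho_+(T_*)}{T_c\,\delta s},
\end{equation}
where $\delta s=s_+(T_c)-s_-(T_c)>0$. They note that the volume fraction $f$ can come out larger than one, and argue that this need not reduce the dilution. Since $\rho_+(T_c)=T_cs_+(T_c)-p(T_c)$, we have
\begin{equation}
s_+(T_c)-f\,\delta s=\frac{\rho_+(T_*)+p(T_c)}{T_c}.
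\end{equation}
Choosing $T=T_c$ in Eq.~\eqref{eq:Delta} thus gives, for every $f$,
\begin{equation}\label{eq:over}
\Delta\le\frac{s_-(T_c)}{s_+(T_c)}\,d<d .
\end{equation}
The factor $d$ includes reversible expansion, which leaves $n/s$ unchanged. For $f>1$ it also evaluates the entropy at a temperature that is never reached.

We can bound $\Delta$ without knowing $T_c$. Write $p_0(T)=\pi^2T^4/90$, and suppose that
\begin{equation}\label{eq:hyp}
p\le g\,p_0,\qquad F_+\le\Lambda-g_0p_0,\qquad Ts_+\ge4g_0p_0 .
\end{equation}
Here $g$ counts all states, $g_0$ counts those that are massless in the symmetric phase, and $\Lambda\ge0$ is the vacuum energy of that phase. The first condition gives $s(\rho)\le\frac43(\pi^2g/30)^{1/4}\rho^{3/4}$. The second gives $\rho_+\le\Lambda-g_0p_0+Ts_+$. The ratio $(\Lambda-g_0p_0+Ts_+)^{3/4}/s_+$ decreases with $s_+$ in the range allowed by the third. Hence
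\begin{equation}\label{eq:Dbound}
\Delta\le\Big(\frac{g}{g_0}\Big)^{1/4}\Big(1+\frac{30\Lambda}{\pi^2g_0T_*^4}\Big)^{3/4}.
\end{equation}
This turns the familiar bag-model estimate $\Delta\simeq(1+\alpha)^{3/4}$ (see e.g.\ Ref.~\cite{Huang}) into an inequality.

\subsection{DM relic density}

After reheating, the DM yield obeys
\begin{equation}\label{eq:boltz}
\dot Y=-s\langle\sigma v\rangle\,(Y^2-Y_{\rm eq}^2).
\end{equation}
Its dependence on the initial abundance has been studied with approximate solutions~\cite{Drees}. An exact bound follows from an idea of Birkhoff~\cite{Birkhoff}, the contraction of logarithmic distances by positive projective maps.

Take two positive solutions, and put $L=\ln(Y_1/Y_2)$ and $G=\sqrt{Y_1Y_2}$. Eq.~\eqref{eq:boltz} gives $\dot L=-2s\langle\sigma v\rangle(G+Y_{\rm eq}^2/G)\sinh(L/2)$, and so
\begin{equation}
\frac{\rm d}{{\rm d}t}\ln\Big|\tanh\frac L4\Big|=-s\langle\sigma v\rangle\Big(G+\frac{Y_{\rm eq}^2}{G}\Big)\le-2n_{\rm eq}\langle\sigma v\rangle .
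\end{equation}
Thus $|L|$ never grows. At late times $|\tanh(L/4)|\le e^{-2N}$, which is equivalent to
\begin{equation}\label{eq:wash}
\tanh^2N\le\frac{Y_1(\infty)}{Y_2(\infty)}\le\coth^2N,\qquad N\equiv\int_{t_r}^\infty n_{\rm eq}\langle\sigma v\rangle\,{\rm d}t ,
\end{equation}
where $t_r$ is the time of reheating. This holds for all initial values, including zero by continuity.

We define $d_{\rm eff}$ as the final ratio of two solutions whose initial ratio is $\Delta$. It satisfies
\begin{equation}\label{eq:deff}
1\le d_{\rm eff}\le\min(\Delta,\coth^2N).
\end{equation}
Whether a dilution survives is therefore decided by $T_r$, and not by $T_*$.

\section{Singlet extension of the SM}
\label{sec:xsm}

\subsection{Effective potential}
\label{sec:potential}

Let $h$ and $\chi$ be the Higgs and singlet backgrounds, with portal interaction $\frac14\lambda_{HS}h^2\chi^2$. We take the coupling ranges of Ref.~\cite{XYZ1} and drop its upper limit on the mass,
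\begin{equation}\label{eq:range}
0<\lambda_{HS}\le10,\qquad0<\lambda_S\le1,\qquad m_S\ge10\gev .
\end{equation}
Dimensionful numbers below are in powers of GeV, with $v=246$, $m_h=125$, $m_t=173$, $m_W=80.4$ and $m_Z=91.2$. We define
\begin{equation}
\begin{gathered}
y=1-\frac{h^2}{v^2},\qquad \kappa=\frac{\lambda_{HS}v^2}{2}\le302580,\qquad r=\frac{m_S^2}{\kappa},\qquad\mu_S^2=\kappa-m_S^2,\\
A=\frac{m_h^2v^2}{8}\simeq1.182\times10^8,\qquad b=\frac{\kappa^2}{128\pi^2A}<0.614 .
\end{gathered}
\end{equation}
The zero-temperature potential in the on-shell-like scheme, normalized to vanish in our vacuum, is
\begin{equation}\label{eq:V}
\begin{gathered}
V=Ay^2+\frac12(m_S^2-\kappa y)\chi^2+\frac{\lambda_S}{4}\chi^4+\frac{m_S^4\,\ell(z_S)+m_h^4\,\ell(z_h)-Q\,\ell(1-y)}{64\pi^2},\\
\ell(z)=z^2\Big(\ln|z|-\frac32\Big)+2z-\frac12 .
\end{gathered}
\end{equation}
Here $Q=12m_t^4-6m_W^4-3m_Z^4\simeq1.029\times10^{10}$. The field-dependent squared masses of the scalars, in units of their vacuum values, are
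\begin{equation}
z_h=1-\frac32y+\frac{\lambda_{HS}\chi^2}{2m_h^2},\qquad z_S=1-\frac yr+\frac{3\lambda_S\chi^2}{m_S^2}.
\end{equation}
As in the formulas of Ref.~\cite{XYZ1}, these are the diagonal entries of the mass matrix, and Goldstone loops are omitted.

At finite temperature
\begin{equation}\label{eq:F}
F=V-86.25\,p_0-\sum_{i=t,W,Z,h,S}g_i\,p_i\big(m_i^2(h,\chi);T\big),\qquad g_i=12,\,6,\,3,\,1,\,1,
\end{equation}
where $p_i$ is the exact ideal-gas pressure of one state. A negative scalar mass squared is replaced by zero in $p_i$. Unlike Ref.~\cite{XYZ1}, we do not add daisy resummation. Each $p_i$ is positive, decreasing and convex in $m_i^2\ge0$. At zero mass it equals $p_0$ for a boson and $\frac78p_0$ for a fermion, with slopes $-T^2/24$ and $-T^2/48$.

Our assumptions are the following.
\begin{enumerate}
\item[(i)] The free energy is given by Eq.~\eqref{eq:F}, and our vacuum is the lowest one, $V\ge0$. As usual we disregard the top-induced instability at $h\gg v$.
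\item[(ii)] The transition goes from the lowest phase with $h=0$ to the electroweak phase, which is the stable one below $T_c$. It proceeds by homogeneous nucleation with $M\le10$~TeV, or by loss of local stability, and it completes before nucleosynthesis.
\item[(iii)] Reheating conserves the energy density. Eq.~\eqref{eq:boltz} then applies with vacuum masses and cross sections.
\end{enumerate}

We need three properties of $V$. They follow from elementary properties of $\ell$. Its derivative $\ell'=2(z\ln|z|-z+1)$ is non-negative for $z\ge-1$. Since $(2z-1)^2\ge0$, we have $\ell(z)\le z^2(\ln|z|+\frac12)$. Finally, the series $\ell(1-u)=-2\sum_{n\ge3}u^n/[n(n-1)(n-2)]$ gives
\begin{equation}\label{eq:ell}
\frac{u^3}{3}\le-\ell(1-u)\le\frac{u^3}{2},\qquad\ell'(1-u)\le u^2+u^3\qquad(0\le u\le1).
\end{equation}

\paragraph{A lower bound near our vacuum.}
For $0\le y\le\min(r,1)$ every term of Eq.~\eqref{eq:V} is non-decreasing in $\chi^2$, so we may set $\chi=0$. The singlet loop is then at least $-Aby^3/r$. Monotonicity, Eq.~\eqref{eq:ell} and $\ell(-\frac12)>-2.05$ give $\ell(1-u)\ge-2.05u^3$ for $0\le u\le\frac32$. Hence $m_h^4\ell(z_h)\ge-1.7\times10^9y^3$, which is outweighed by $-Q\ell(1-y)\ge3.4\times10^9y^3$. We obtain
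\begin{equation}\label{eq:slab}
V(h,\chi)\ge Ay^2\Big(1-\frac{by}{r}\Big)\ge0.386\,Ay^2\qquad\text{for }0\le y\le\min(r,1)\text{ and all }\chi .
\end{equation}

\paragraph{An upper bound on $\mu_S^2$.}
Suppose that $\mu_S^2\ge3\times10^4$, and evaluate $V$ at $h=0$, $\chi^2=2\times10^4$. There $A+Q/(128\pi^2)<1.264\times10^8$ and $\lambda_S\chi^4/4\le10^8$. Since $z_h\le5.9$, the Higgs loop is below $8.1\times10^6$. Since $|z_S|\le\mu_S^2/m_S^2<3030$, the singlet loop is below $0.0135\mu_S^4$. Therefore
\begin{equation}
V<2.35\times10^8-10^4\mu_S^2+0.0135\,\mu_S^4 .
\end{equation}
The right-hand side is convex in $\mu_S^2$, and negative at both $3\times10^4$ and $3.03\times10^5$. This contradicts $V\ge0$, so
\begin{equation}\label{eq:mu}
\mu_S^2=\kappa(1-r)<3\times10^4 .
\end{equation}

\paragraph{An upper bound on the vacuum energy.}
Let $\Lambda=\min_\chi V(0,\chi)$. At the origin the Higgs loop is negative. The singlet loop is also negative if $r\ge1$. If $r<1$, Eq.~\eqref{eq:mu} gives $|z_S|<300$, and the singlet loop is below $9\times10^6$. Thus
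\begin{equation}\label{eq:Lam}
0\le\Lambda\le V(0,0)<1.36\times10^8 .
\end{equation}

\subsection{Analytical results}

\subsubsection{Dilution factor}

Eq.~\eqref{eq:F} satisfies Eq.~\eqref{eq:hyp} with $g=107.75$ and $g_0=105.75$. Eqs.~\eqref{eq:Dbound} and \eqref{eq:Lam} then give
\begin{equation}\label{eq:DxSM}
\Delta<1.005\,\Big[1+\Big(\frac{44.5\gev}{T_*}\Big)^4\Big]^{3/4}.
\end{equation}
For $T_*\ge50\gev$, the range found in Ref.~\cite{XYZ1}, this is $\Delta<1.45$. A decoupled relic therefore keeps more than two thirds of its density, rather than one third. A factor of $3$ requires $T_*<34\gev$, and a factor of $5$ requires $T_*<27\gev$.

Eq.~\eqref{eq:DxSM} gives no limit as $T_*\to0$. To cover this regime we turn to $T_r$.

\subsubsection{Reheating temperature}

Define
\begin{equation}
T_0=25\,r^{2/3},\qquad\epsilon_0=345\,p_0(T_0)<1.48\times10^7\,r^{8/3}<0.126\,A\,r^{8/3}.
\end{equation}
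In equilibrium $Ts\le4\times107.75\,p_0$ and $p\ge86.25\,p_0$, so $\rho=Ts-p<345\,p_0$. To prove $T_r\ge T_0$ it is therefore enough to show $\rho_+(T_*)\ge\epsilon_0$. We have
\begin{equation}\label{eq:rhoplus}
\rho_+(T_*)\ge\Lambda+3g_0\,p_0(T_*),
\end{equation}
and we consider three ranges of $r$.

\paragraph{Case $r<1$.}
We assume $\Lambda<\epsilon_0$ and show that the Universe is trapped in the symmetric phase. Let $\tau=T/(3T_0)$ and consider $\tau\le1$. Then $T\le75$ and $p_0\le0.0294\,A\,r^{8/3}$.

We first bound the thermal terms. The function $k(z)=z^2K_2(z)/2$ is decreasing, with $k(1)<0.813$ and $k(2.3)<0.428$. For a boson, $p_i=(T^4/\pi^2)\sum_nk(nm/T)/n^4$, so its pressure is at most $k(m/T)$ times the massless value. For a fermion, $p_i\le T^4k(m/T)/\pi^2$, so the same ratio is at most $k(m/T)/0.947$. Here $m_W/T>1$ and $m_t/T>2.3$. Between $h=0$ and $h=v$, the $t$, $W$ and $Z$ therefore lose a pressure of at least
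\begin{equation}
\Big[10.5\Big(1-\frac{0.428}{0.947}\Big)+9(1-0.813)\Big]p_0>7.4\,p_0 .
\end{equation}
By convexity the loss is at least $7.4(1-y)p_0$ for $0\le y\le1$. The two scalars contribute at most $2p_0$ to the pressure, and $F_+\le\Lambda-g_0p_0$. Hence
\begin{equation}\label{eq:U}
U>V-\epsilon_0+(5.4-7.4y)\,p_0\qquad(0\le y\le1).
\end{equation}
For $y<0$, monotonicity of the pressures and $V\ge0$ give $U>-\epsilon_0+5.4p_0$.

Next we bound the depth of the broken phase. Completing the square gives $0.386Ay^2-7.4p_0y\ge-35.5p_0^2/A\ge-1.05p_0$. Also $4.35p_0=4.35\times81\,\tau^4p_0(T_0)\ge\epsilon_0\tau^4$. With Eq.~\eqref{eq:slab} we find
\begin{equation}\label{eq:depth}
U>-\epsilon_0(1-\tau^4)\qquad\text{for all }y\le r .
\end{equation}
At $\tau=1$ the broken phase thus lies above the symmetric one, so $T_c<3T_0$. The range $\tau<1$ consequently contains every temperature at which bubbles can form. In particular it covers bubbles that nucleate early and collide much later.

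We now bound the barrier. Put $y=ru$ with $0\le u\le1$. Then
\begin{equation}
5.4-7.4y+2u^3\ge5.4-7.4u+2u^3=(1-u)(5.4-2u-2u^2)\ge0 ,
\end{equation}
so the thermal term in Eq.~\eqref{eq:U} is at least $-2p_0u^3$. For every $\chi$ this gives
\begin{equation}\label{eq:barrier}
U\ge Ar^2B(u),\qquad B(u)=u^2-(b+0.059)u^3-0.126 .
\end{equation}
For $r\ge0.8$ we use $b+0.059<0.68$ and $1-ru\le1-0.8u$. For $r<0.8$, Eq.~\eqref{eq:mu} gives $\kappa<1.5\times10^5$, and we use $b+0.059<0.21$ and $1-ru\le1$. Table~\ref{tab} lists the resulting lower bounds on $\sqrt{B/(1-ru)}$.

\begin{table}[h]
\centering
\begin{tabular}{c|cccccc|c}
$u$ & 0.4 & 0.5 & 0.6 & 0.7 & 0.8 & 0.9 & sum\\\hline
$r\ge0.8$ & -- & 0.254 & 0.409 & 0.545 & 0.678 & 0.820 & 2.706\\
$r<0.8$ & 0.143 & 0.312 & 0.434 & 0.540 & 0.637 & 0.728 & 2.794
\end{tabular}
\caption{Lower bounds on $\sqrt{B/(1-ru)}$ over the intervals $[u,u+0.1]$. On each interval the bounding function is smallest at the left end.}
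\label{tab}
\end{table}

On these intervals $U>0$ for all $\chi$. They form a wall that separates $h=0$ from the electroweak phase, and the fields cannot roll through it or around it. The centre of a bubble of the electroweak phase has $U<0$ and lies beyond this wall, so the bounce crosses every listed interval. Using $|{\rm d}\phi|\ge|{\rm d}h|=vr|{\rm d}u|/(2\sqrt{1-ru})$, we obtain
\begin{equation}
\sigma\ge\frac{m_hv^2}{4}\,r^2\times0.27>5.1\times10^5\,r^2 .
\end{equation}

We insert this and Eq.~\eqref{eq:depth} into Eq.~\eqref{eq:bounce}, and use $\tau(1-\tau^4)^2<0.457$. All powers of $r$ cancel, which is the reason for the exponent in $T_0$:
\begin{equation}\label{eq:actions}
\frac{S_3}{T}>\frac{16\pi\,(5.1\times10^5)^3}{3\,(1.48\times10^7)^2\times75\times0.457}>290,\qquad
S_4>\frac{27\pi^2(5.1\times10^5)^4}{2\,(1.48\times10^7)^3}>2700 .
\end{equation}
In an expanding flat Universe of age $t$, the past light cone of a point has four-volume at most $\pi t^4/3$. At $t=1\,$s, the probability that a bubble has reached a given point is therefore below $\frac\pi3(Mt)^4e^{-290}<e^{-30}$. This contradicts assumption (ii). We conclude that $\Lambda\ge\epsilon_0$, and hence $\rho_+(T_*)\ge\epsilon_0$ for every $T_*$.

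\paragraph{Case $1\le r\le\frac32$.}
Eq.~\eqref{eq:slab} now extends to $h=0$. It gives $\Lambda\ge0.386A>4.5\times10^7$, while $\epsilon_0<4.4\times10^7$.

In both of these cases $F_+\ge\epsilon_0-gp_0>0>F(v,0)$ for $T\le T_0$. The plasma is therefore entirely in the broken phase when it cools through $T_0$.

\paragraph{Case $r\ge\frac32$.}
Here $F(0,\chi)$ increases with $\chi^2$, so the symmetric phase is at the origin. We bound the slope of $F$ there.

The SM loops in Eq.~\eqref{eq:V} contribute $[-2Q+\frac32m_h^4\ell'(-\frac12)]/(64\pi^2)<0$, and the singlet loop is bounded by Eq.~\eqref{eq:ell}. The thermal Higgs term is constant near the origin. For the thermal singlet term we use $-m^2\partial p_i/\partial m^2=(\rho_i-3p_i)/2\le\pi^2T^4/60$, with $m^2=\kappa(r-1)$. Altogether,
\begin{equation}
v^2\frac{\partial F}{\partial h^2}\Big|_{0}\le-2A\Big[1-\frac br-\frac b{r^2}\Big]+\frac{2m_t^2+2m_W^2+m_Z^2}{8}\,T^2+\frac{\pi^2T^4}{60(r-1)} .
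\end{equation}
The right-hand side increases with $T$ and decreases with $r$. At $(r,T)=(\frac32,70)$ it is below $(-7.5+5.0+0.8)\times10^7<0$. At $(r,T)=(4,120)$ it is below $(-19.0+14.7+1.2)\times10^7<0$.

The origin is unstable at and below these temperatures. Hence $T_*\ge70$ for $r\ge\frac32$, and $T_*\ge120$ for $r\ge4$. For $\frac32\le r\le4$ we have $T_0<63$, and Eq.~\eqref{eq:rhoplus} gives $\rho_+(T_*)>317p_0(70)>\epsilon_0$.

This establishes Eq.~\eqref{eq:main1}.

\subsubsection{Constraints on the surviving dilution}

For $r\ge4$, Eqs.~\eqref{eq:main1} and \eqref{eq:DxSM} give $d_{\rm eff}\le\Delta<1.02$ at once. This includes multi-TeV singlets that freeze out before the transition.

For $r\le4$ we bound $N$ from below. Let $\mathbf s$ be the squared centre-of-mass energy. Annihilation into SM states other than Higgs pairs is described by~\cite{Cline}
\begin{equation}
w(\mathbf s)\equiv\mathbf s\,\sigma v_{\rm rel}=\frac{2\lambda_{HS}^2v^2\sqrt{\mathbf s}\;\Gamma_h(\sqrt{\mathbf s})}{(\mathbf s-m_h^2)^2+m_h^2\Gamma_h^2(m_h)} .
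\end{equation}
It is enough to keep one channel at each energy.
\begin{itemize}
\item For $400\le\mathbf s\le2m_h^2$ we keep $\Gamma_{b\bar b}=3m_b^2\beta_b^3\sqrt{\mathbf s}/(8\pi v^2)$. The running mass and the quark velocity satisfy $m_b^2\beta_b^3>6$ in this range, so $w>5.8\times10^{-9}\lambda_{HS}^2\,\mathbf s$.
\item For $\mathbf s\ge2m_h^2$ we keep $\Gamma_{WW}=\mathbf s^{3/2}\sqrt{1-4z}\,(1-4z+12z^2)/(16\pi v^2)$, where $z=m_W^2/\mathbf s$. The polynomial is at least $\frac23$, so $w>0.011\lambda_{HS}^2$.
\end{itemize}
For all $\mathbf s\ge4m_S^2$ we therefore have $w\ge\lambda_{HS}^2w_0$, with
\begin{equation}
w_0=\begin{cases}2.3\times10^{-8}\,m_S^2,&m_S<m_h/\sqrt2,\\[2pt] 0.011,&m_S\ge m_h/\sqrt2 .\end{cases}
\end{equation}

The thermal average is $\langle\sigma v\rangle=\langle w/(4E_1E_2)\rangle$. Jensen's inequality and $\langle E\rangle\le m_S+3T$ give $\langle\sigma v\rangle\ge\lambda_{HS}^2w_0/[4(m_S+3T)^2]$. With $x=m_S/T$, we also have $n_{\rm eq}\ge(m_ST/2\pi)^{3/2}e^{-x}$ and $H\le3.56\,T^2/M_P$, where $M_P=2.435\times10^{18}$. Since $s/T^3$ does not increase as the plasma cools, $H{\rm d}t\ge{\rm d}x/x$.

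Let $x_0=m_S/T_0$ and $x_1=\max(x_0,3)$. By Eq.~\eqref{eq:main1}, the plasma passes through all $x\ge x_1$ after reheating. Hence
\begin{equation}\label{eq:N}
N\ge\frac{\lambda_{HS}^2w_0M_P}{225\,m_S}\int_{x_1}^\infty\frac{e^{-x}\,{\rm d}x}{\sqrt x\,(1+3/x)^2}\ge1.35\times10^{15}\,\frac{\lambda_{HS}^2w_0}{m_S}\,e^{-x_1}.
\end{equation}
In the last step we bounded the integral by $e^{-x_1}/[\sqrt{x_1+1}\,(1+3/x_1)^2]$, again with Jensen's inequality. This is at least $e^{-x_1}/8$ for $3\le x_1\le30$.

The definition of $T_0$ and Eq.~\eqref{eq:mu} give
\begin{equation}
x_0^3=\frac{\kappa^2}{25^3m_S},\qquad\kappa\le\min\big(302580,\;m_S^2+3\times10^4\big).
\end{equation}
The resulting bound on $x_0$ falls from $m_S=10$ to $100$, rises until $m_S\simeq522$, and then falls again. Evaluating it at $10$ and $522$, we find $x_0<18$ for $m_S<m_h/\sqrt2$, and $x_0<22.4$ for all masses.

If $x_0\ge3$, we eliminate $\lambda_{HS}^2=62500\,m_Sx_0^3/v^4$ from Eq.~\eqref{eq:N}. This gives $N\ge2.3\times10^{10}\,w_0\,x_0^3e^{-x_0}$, which decreases with $x_0$. Thus $N>0.0469\,m_S^2$ for $m_S<m_h/\sqrt2$, and $N>500$ otherwise.

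If $x_0<3$, we use $\lambda_{HS}\ge m_S^2/(2v^2)$, which is the condition $r\le4$. This gives $N>4500\,m_S^3w_0>10$.

Collecting the cases, for $r\le4$ we have
\begin{equation}
N>4.6\quad(m_S\ge10\gev),\qquad\quad N>180\quad(m_S\ge m_h/2).
\end{equation}
Since $\coth^2 4.6<1.0005$, Eq.~\eqref{eq:deff} completes the derivation of Eq.~\eqref{eq:main2}.

For $r\le4$ the result does not depend on the singlet abundance left by the transition, because Eq.~\eqref{eq:wash} holds for any initial value. It therefore also covers singlet decays in the $Z_2$-broken phase and singlet production at the bubble walls. At the benchmark of Ref.~\cite{XYZ2}, $m_S=234\gev$ and $\lambda_{HS}\simeq1.97$, we find $x_0\simeq9.9$ and $N>10^7$.

The conclusion also tolerates imperfect reheating. If only half of $\rho_+$ is thermalized, $T_0$ drops by a factor $2^{1/4}$. Eq.~\eqref{eq:N} with $x_1=\max(2^{1/4}x_0,3)$ then still gives $N>7$ for $m_S\ge m_h/2$.

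\section{Singlet extension of the two-Higgs-doublet model}
\label{sec:2hdm}

In the 2HDM+S the DM mass can be raised without affecting the transition~\cite{XYZ1}. A dilution can therefore survive, and the question is its size. Eq.~\eqref{eq:over} shows that the values quoted for this model and for that of Ref.~\cite{Roy} are overestimates. Eq.~\eqref{eq:Dbound} gives an explicit limit for transitions that start at the origin of field space.

Split the tree-level potential into its quadratic and quartic parts, $V_2+V_4$. In the vacuum $2V_2+4V_4=0$, so the origin lies higher by $V_4$. The second derivative along the ray through the vacuum is $(2V_2+12V_4)/v^2=8V_4/v^2$. This fixes $V_4$ in terms of the CP-even masses.

Suppose that the loop terms have the on-shell form of Eq.~\eqref{eq:V}, and that every boson included has $|m_i^2|$ at the origin no larger than in the vacuum. Then $\ell\le0$ for each of them, and only the top loop raises the origin:
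\begin{equation}
\Lambda\le\frac{v^2}{8}\big[m_h^2\sin^2(\beta-\alpha)+m_H^2\cos^2(\beta-\alpha)\big]+\frac{3m_t^4}{32\pi^2}.
\end{equation}
The benchmark of Ref.~\cite{XYZ1} has $\sin(\beta-\alpha)=0.9991$ and $m_H\simeq388\gev$, for which the right-hand side is below $1.29\times10^8\gev^4$. With $g=111.75$ and $g_0=102.75$ we obtain
\begin{equation}
\Delta<1.022\,\Big[1+\Big(\frac{44.2\gev}{T_*}\Big)^4\Big]^{3/4}.
\end{equation}
Under these conditions $\Delta<1.47$ for $T_*\ge50\gev$ and $\Delta<1.15$ for $T_*\ge70\gev$. The factor $1.77$ reported in Ref.~\cite{XYZ1} would require $T_*<44\gev$.

\section{Conclusions}
\label{sec:concl}

We have shown analytically that supercooling cannot appreciably dilute singlet DM in the xSM. For the singlet to stay out of equilibrium after a strongly supercooled transition, the released vacuum energy must be small compared with $m_S^4$. The same mass produces a barrier which then prevents nucleation at every temperature. Any transition that does occur either brings the singlet back into equilibrium or increases the entropy by less than $2\%$.

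This replaces the scan-based argument of Ref.~\cite{XYZ1} by a bound valid for all conversion temperatures. Under assumptions (i)--(iii) it excludes the relaxation of direct detection limits proposed in Ref.~\cite{XYZ2}. For other, decoupled relics and $T_*\ge50\gev$, it lowers the maximal dilution from about $3$ to less than $1.45$.

Two limitations remain. First, the constants refer to the one-loop potential of Sec.~\ref{sec:potential}. We have not bounded the effects of Goldstone loops, off-diagonal scalar masses, resummation or higher orders.

Second, like Refs.~\cite{XYZ1,XYZ2}, we assumed homogeneous nucleation. Domain walls formed in a two-step history can seed the transition~\cite{Blasi,Agrawal}. The assumption enters only in excluding the nearly degenerate region $r<1$, $\Lambda<\epsilon_0$, so everywhere else our results hold for any nucleation mechanism. Whether a seeded transition in that region can alter the singlet abundance remains open.

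\end{document}
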